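\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hC}{\widehat{C}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal seed distributions for coverage\\ by growing random balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seeds arrive at unit rate in a compact metric space $S$ of diameter $\Delta$, at independent locations with distribution $\mu$, and each seed grows into a ball at unit speed. The {\em cover time} $C$ is the first time at which the balls cover $S$. Let $m_*$ be the minimum of $\E C$ over all $\mu$.

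We answer four questions of Aldous about this minimum. Our main result is that for any minimizing $\mu$ on any connected $S$ we have $\Var(C/m_*) = O((\ln \Delta)^{-2})$ as $\Delta \to \infty$, with an absolute constant, and that this rate is best possible. We determine $m_*$ from the covering numbers of $S$ to within a factor $3+o(1)$, and we determine it asymptotically for doubling spaces. On a compact group, Haar measure is always optimal to within a factor $2+o(1)$, but it can lose a factor $2-o(1)$.

We also show that for finite $S$, the best asymptotic approximation factor achievable in polynomial time is $2$, unless $\mathrm{NP} \subset \mathrm{BPP}$.
\end{abstract}

\section{Introduction}

In the {\em Johnson--Mehl growth model}, seeds are born at random times and places, and a ball expands at constant speed around each of them. The time needed to cover a given region is one of the basic quantities in the theory of random coverage \cite{Hall,Janson}. For uniformly distributed seeds in a Euclidean domain, its limiting distribution has been studied in \cite{Chiu,PH}.

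Aldous \cite{Aldous} initiated the study of this model on an arbitrary compact metric space $S$, with an arbitrary {\em seed distribution} $\mu$. One then cannot expect a limit law for the cover time $C$. One can still ask for {\em weak concentration}, meaning that $\Var(C/\E C)$ is small. Writing $\tau(x)$ for the time at which $x \in S$ is covered, Aldous proved that
\begin{align}
\Var(C/\E C) \leq \max_{x \in S} \E\tau(x) \,/\, \E C .
\label{e:aldous}
\end{align}
Weak concentration can fail for a badly chosen $\mu$, since $C$ may then depend on the wait for one rare seed. It is therefore natural to consider the {\em minimizing} distributions, those for which $\E C$ takes its least value $m_*$. Aldous bounded $m_*$ from both sides in terms of covering numbers, and he posed the following problems \cite[Section 4.2]{Aldous}.
\begin{enumerate}
\item Can $m_*$ be related more sharply to some entropy of $S$?
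\item Is there a function $\psi$, with $\psi(\Delta) \downarrow 0$ as $\Delta \uparrow \infty$, such that $\Var(C/\E C) \leq \psi(\Delta)$ for the minimizing $\mu$ on every connected space of diameter $\Delta$?
\item Is there an effective algorithm for finding a minimizing $\mu$?
\item On a compact group with an invariant metric, is Haar measure minimizing, either exactly or asymptotically as $\Delta \to \infty$?
\end{enumerate}
We know of no earlier progress on these problems, and we answer all four here.

Theorems \ref{t:conc} and \ref{t:sharp} show that the answer to the second is yes, and that the best possible $\psi$ satisfies
\begin{align}
\psi(\Delta) \asymp (\ln \Delta)^{-2} ~~~\mbox{ as } \Delta \to \infty .
\label{e:take1}
\end{align}
This does not follow from \eqref{e:aldous}. Indeed, for the spaces used in Theorem \ref{t:sharp}, the right side of \eqref{e:aldous} stays bounded away from zero at the minimizer. In Theorem \ref{t:entropy} we show, with $N(r)$ denoting the covering number at radius $r$, that
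\begin{align}
m_* \leq \inf_{r>0} \big\{ r + N(r)(1+\ln N(r)) \big\} \leq (3+o(1))\, m_* ,
\label{e:take2}
\end{align}
the first inequality being Aldous's. Theorems \ref{t:haar} and \ref{t:algo} answer the last two questions in the negative. In both cases the worst asymptotic loss is exactly a factor of $2$.

The idea behind \eqref{e:take1} is as follows. We know almost nothing about the minimizer, so we use only the fact that it cannot be improved. Any $k$ prescribed seeds can be obtained cheaply, by moving mass about $k/\sqrt{m_*}$ of $\mu$ onto their locations. Hence, at the minimizer, a free gift of $k$ seeds reduces $\E C$ by only $O(k\sqrt{m_*})$. On the other hand, sharp threshold theory says that an increasing event which no $k$ extra points can make appreciably more likely has a threshold window of relative width $O(1/k)$. We are able to take $k$ of order $\ln m_*$.

The sharp threshold principle just mentioned goes back to Kahn, Kalai and Linial \cite{KKL} and, for sparse product measures, to Friedgut and Bourgain \cite{Friedgut}. To obtain the correct rate we use the optimal form due to Keevash, Lifshitz, Long and Minzer \cite{KLLM}; see Section \ref{s:general}.

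We do not identify the minimizer exactly, even for a long circle. Also, the invariant metrics for which we show that Haar measure loses a factor of $2$ are not geodesic, and we leave open whether such a loss can occur for geodesic metrics.

\section{Statement of results}

Throughout, $(S,\rho)$ is a non-empty compact metric space with diameter $\Delta$. We write $B(x,r)$ for the closed ball, and $N(r)$ for the least number of closed balls of radius $r$, centred in $S$, that cover $S$.

Given a Borel probability measure $\mu$ on $S$, let $\eta$ be a Poisson process on $S \times [0,\infty)$ with intensity $\mu(dy)\,ds$. Its points $(y,s)$ are the {\em seeds}. Set
\begin{align*}
\tau(x) := \min_{(y,s) \in \eta} \big(s + \rho(x,y)\big), \qquad
C := \max_{x \in S} \tau(x),
\end{align*}
and
\begin{align*}
m(\mu) := \E C, \qquad m_* := \inf_\mu m(\mu).
\end{align*}
This is the standardized model of \cite{Aldous}. Other arrival rates and speeds reduce to it by a change of units.

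If $T_1$ is the first arrival time then $T_1 \leq C \leq T_1 + \Delta$, so $1 \leq m(\mu) \leq 1+\Delta$. Only seeds arriving by time $T_1+\Delta$ affect $C$. Skorokhod coupling and dominated convergence therefore show that $m$ is weakly continuous, so the infimum $m_*$ is attained.

Our first result applies to every $\mu$, with a bound that depends on how nearly $\mu$ is optimal.

\begin{theo}[Weak concentration at and near the minimum]
\label{t:conc}
There is an absolute constant $K$ with the following property. Given $S$ and $\mu$, set $m := m(\mu)$ and $\delta := (m-m_*)/m + m^{-1/2}$. Then
\begin{align}
\Var(C/m) \leq \frac{K}{(\ln(2+1/\delta))^{2}}.
\label{e:conc}
\end{align}
If $\mu$ is minimizing, then $\Var(C/m_*) \leq 4K (\ln(2+m_*))^{-2}$. If moreover $S$ is connected, then
\begin{align}
\Var(C/m_*) \leq \frac{100K}{(\ln(2+\Delta))^{2}}.
\label{e:concD}
\end{align}
\end{theo}

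\begin{theo}[Sharpness of the rate]
\label{t:sharp}
There exists $c>0$ such that for all large enough $\Delta$, there is a compact metric tree of diameter $\Delta$ on which every minimizing $\mu$ satisfies $\Var(C/m_*) \geq c\,(\ln \Delta)^{-2}$.
\end{theo}

For $x \in S$ and $t>0$, define
\begin{align*}
\Lambda_\mu(x,t) := \int (t-\rho(x,y))_+ \, \mu(dy), \qquad
\lambda(t) := \max_\mu \min_{x \in S} \Lambda_\mu(x,t).
\end{align*}
Then $\Pr[\tau(x)>t] = \exp(-\Lambda_\mu(x,t))$.

\begin{defn}[Balanced measures]
For $t \geq 3$, we call $\mu$ {\em $t$-balanced} if $\Lambda_\mu(x,t) \geq \ln t$ for all $x \in S$. Let $t_*$ be the least $t \geq 3$ for which a $t$-balanced measure exists.
\end{defn}

The function $\lambda$ is continuous and $\lambda(t) \geq t-\Delta$, so $t_*$ is well defined. Finding a balanced measure is a linear programming problem. We also set
\[
H(S) := \inf_{r>0}\big\{r + N(r)(1+\ln N(r))\big\}.
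\]
In the remaining theorems, unless a sequence of spaces is specified, $o(1)$ denotes a quantity tending to zero as $m_* \to \infty$, uniformly over $S$. For connected spaces, $m_* \to \infty$ if and only if $\Delta \to \infty$ (see Lemma \ref{l:basic}). We say $S$ is {\em $D$-doubling} if every ball can be covered by $D$ balls of half the radius.

\begin{theo}[Entropy bounds]
\label{t:entropy}
(i) We have
\[
(1-o(1))\,t_* \leq m_* \leq H(S) \leq (3+o(1))\,t_*.
\]

(ii) If $\mu$ is $t$-balanced, then $m(\mu) \leq (2+o(1))\max(t,m_*)$.

(iii) Consider a sequence of $D$-doubling spaces with $m_* \to \infty$ and $\ln D = o(\ln m_*)$. Then $m_* \sim t_*$, and $m(\mu) \sim m_*$ for $t_*$-balanced $\mu$.
\end{theo}

\begin{theo}[Haar measure]
\label{t:haar}
Suppose $S$ is a compact group and $\rho$ is a left-invariant metric inducing its topology. Let $\mu_H$ be Haar measure.

(i) We have $m(\mu_H) \leq (2+o(1))m_*$. Under the hypothesis of Theorem \ref{t:entropy}(iii), we have $m(\mu_H) \sim m_*$.

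(ii) There is a sequence of tori with invariant metrics for which $\Delta \to \infty$ and $m(\mu_H)/m_* \to 2$.

(iii) On a sufficiently short circle with its usual metric, $\mu_H$ is not minimizing.
\end{theo}

In particular, the asymptotic version of Aldous's fourth question is false in general, but it is true for the dilations of a fixed compact connected Lie group with an invariant Riemannian metric.

\begin{theo}[Computing a seed distribution]
\label{t:algo}
Consider algorithms whose input is a finite metric space with rational distances, and whose output is a probability vector $\mu$.

(i) There is a polynomial-time algorithm achieving $m(\mu) \leq (2+o(1))m_*$.

(ii) Let $\eps>0$ and $M \in \N$. Unless $\mathrm{NP} \subset \mathrm{BPP}$, no polynomial-time algorithm achieves $m(\mu) \leq (2-\eps)m_*$ for all inputs with $m_* \geq M$.
\end{theo}

\section{A general lemma}
\label{s:general}

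The next lemma is a version of the sharp form of Bourgain's theorem in \cite{KLLM}, and the proof is by the method of that paper. We give the details because we need unequal success probabilities, and we cannot assume a lower bound on the variance.

\begin{lemm}
\label{l:general}
Let $\xi_1,\ldots,\xi_n$ be independent Bernoulli variables with parameters $p_i \in (0,1-e^{-1}]$. Let $f = f(\xi)$ be an increasing function with values in $\{0,1\}$. For $A \subset \{1,\ldots,n\}$, let $f^A$ be the value of $f$ when the coordinates in $A$ are set to $1$. Let $k \in \N$, and suppose that $\E[f^A - f] \leq 10^{-5k}$ whenever $|A| \leq k$. Then
\[
\Var f \leq \frac{2}{k} \sum_{i=1}^n p_i \,\E[f^{\{i\}} - f].
\]
\end{lemm}

Set $\sigma_i := (p_i(1-p_i))^{1/2}$ and $\chi_i := (\xi_i-p_i)/\sigma_i$. Write $\sigma_A$ and $\chi_A$ for the corresponding products over $i \in A$. Each function $g$ of $\xi$ has an orthonormal expansion $g = \sum_B \hat g(B)\chi_B$, and its {\em degree} is the largest $|B|$ with $\hat g(B) \neq 0$.

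Let $D_i g := g|_{\xi_i=1} - g|_{\xi_i=0}$ and $D_A := \prod_{i \in A} D_i$, with $D_\varnothing$ the identity. Then
\begin{align}
\sigma_A D_A g = \sum_{B \supset A} \hat g(B) \chi_{B \setminus A},
\qquad
\sigma_A^2 \|D_A g\|_2^2 = \sum_{B \supset A} \hat g(B)^2 .
\label{e:deriv}
\end{align}
We first establish a fourth moment bound.

\begin{lemm}
\label{l:four}
If $g$ has degree at most $k$, then
\[
\|g\|_4^4 \leq 864^k \,\|g\|_2^2 \, \max_{A} \|D_A g\|_2^2 .
\]
\end{lemm}

\begin{proof}
Let $\zeta_1,\ldots,\zeta_n$ be independent uniform signs. We have $(\E\chi_i^3)^2 \leq \E\chi_i^4 \leq \sigma_i^{-2}$. Hence for $a,b \in \R$,
\[
|4ab^3\,\E\chi_i^3| \leq 2a^2b^2 + 2\sigma_i^{-2}b^4,
\]
and therefore
\[
\E(a+b\chi_i)^4 \leq a^4 + 8a^2b^2 + 3\sigma_i^{-2}b^4
\leq \E(a+2b\zeta_i)^4 + 3\sigma_i^{-2}b^4 .
\]
Write $g = P(\chi_1,\ldots,\chi_n)$ with $P$ a multilinear polynomial, and let $\partial_A P$ be its mixed partial derivative in the variables indexed by $A$. Applying the last inequality to each variable in turn gives
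\[
\E g^4 \leq \sum_{|A| \leq k} 3^{|A|} \sigma_A^{-2}\, \E\big[ (\partial_A P)(2\zeta)^4 \big].
\]
Bonami's lemma \cite[Section 9.1]{OD} states that $\E Q(\zeta)^4 \leq 9^k (\E Q(\zeta)^2)^2$ for multilinear $Q$ of degree at most $k$. By \eqref{e:deriv}, we have $\E[(\partial_A P)(2\zeta)^2] \leq 4^k \sigma_A^2\|D_A g\|_2^2$. Thus
\[
\E g^4 \leq 432^k \sum_A \sigma_A^2 \|D_A g\|_2^4 .
\]
By \eqref{e:deriv} again,
\[
\sum_A \sigma_A^2\|D_A g\|_2^2 = \sum_B 2^{|B|}\hat g(B)^2 \leq 2^k\|g\|_2^2,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:general}]
Suppose $1 \leq |B| \leq k$, and let $f_B$ be the value of $f$ when the coordinates in $B$ are set to $0$. Since $f$ is increasing, $|D_B f| \leq 2^k \1\{f^B \neq f_B\}$. The event $\{f^B \neq f_B\}$ is independent of the coordinates in $B$, and these all vanish with probability at least $e^{-k}$. Hence $\Pr[f^B \neq f_B] \leq e^k\, \E[f^B - f]$, so that
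\begin{align}
\|D_B f\|_2^2 \leq (4e)^k \, 10^{-5k}.
\label{e:geninf}
\end{align}

Fix $i$, and let $g_i$ be the part of $D_i f$ of degree at most $k-1$. If $i \in A$ or $|A| \geq k$, then $D_A g_i = 0$. Otherwise $\|D_A g_i\|_2 \leq \|D_{A \cup\{i\}} f\|_2$ by \eqref{e:deriv}. Since $864 \times 4e < 10^4$, Lemma \ref{l:four} and \eqref{e:geninf} give
\[
\|g_i\|_4^4 \leq 10^{-k}\|g_i\|_2^2.
\]
Since $D_i f$ takes values in $\{0,1\}$, H\"older's inequality gives
\[
\|g_i\|_2^2 = \E[g_i D_i f] \leq \|g_i\|_4 \,(\E D_i f)^{3/4}.
\]
Combining these two bounds, we find that
\begin{align}
\|g_i\|_2^2 \leq 10^{-k/3}\,\E D_i f \leq k^{-1}\, \E D_i f .
\label{e:low}
\end{align}

Now set $I := \sum_i \sigma_i^2\, \E D_i f$. By \eqref{e:deriv} we have $I = \sum_B |B|\hat f(B)^2$, so
\[
\sum_{|B|>k}\hat f(B)^2 \leq I/k.
\]
By \eqref{e:low},
\[
\sum_{1 \leq |B| \leq k} \hat f(B)^2 \leq \sum_{|B| \leq k} |B| \hat f(B)^2
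= \sum_i \sigma_i^2\|g_i\|_2^2 \leq I/k .
\]
Hence $\Var f \leq 2I/k$. Finally, $\sigma_i^2\,\E D_i f = p_i\,\E[f^{\{i\}}-f]$.
\end{proof}

\section{Preliminaries}

\subsection{Further notation}

Set $h_n := \sum_{j=1}^n 1/j$. Let $W_n$ denote the maximum of $n$ independent exponential variables of mean $n$, so that $\E W_n = nh_n \leq n(1+\ln n)$.

For finite $J \subset S$, define $\tau^J$ and $C^J$ in the same way as $\tau$ and $C$, after adding to $\eta$ a seed $(y,0)$ for each $y \in J$. We write $a \wedge b$ for $\min(a,b)$.

\subsection{Probabilistic preliminaries}

We start with some elementary estimates. Parts (ii) and (iii) are essentially in \cite{Aldous}.

\begin{lemm}
\label{l:basic}
Given $\mu$, set $m := m(\mu)$.

(i) $\E C^2 \leq 24m^2$.

(ii) $N(3m) \leq 9m$, and if $S$ is connected then $\Delta \leq 54m^2$.

(iii) Suppose the balls of radius $r$ about $n$ distinct points cover $S$, and $\mu$ is uniform on these points. Then $m \leq r + nh_n$. In particular $m_* \leq H(S)$.
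\end{lemm}

\begin{proof}
(i) Seeds in disjoint time intervals are independent, so
\[
\Pr[C>s+t] \leq \Pr[C>s]\,\Pr[C>t].
\]
With Markov's inequality this gives $\Pr[C>2jm] \leq 2^{-j}$. Hence $\E C^2 \leq 4m^2\sum_{j \geq 0}(2j+1)2^{-j} = 24m^2$.

(ii) With probability at least $1/3$, we have $C \leq 3m$ and at most $9m$ seeds arrive by time $3m$. Hence $N(3m) \leq 9m$. Suppose $S$ is connected, and let $x_0$ be an endpoint of a diameter. The map $\rho(x_0,\cdot)$ sends $S$ onto $[0,\Delta]$, and it sends each ball of radius $3m$ into an interval of length $6m$. Thus $\Delta \leq 54m^2$.

(iii) The time by which each of the $n$ points has received a seed is distributed as $W_n$, and $S$ is covered after a further time $r$.
\end{proof}

The following lemma is the only use of optimality in the proof of Theorem \ref{t:conc}.

\begin{lemm}[Free seeds are worth little]
\label{l:free}
Given $\mu$, set $m := m(\mu)$. If $J \subset S$ and $1 \leq |J| \leq k$, then
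\[
\E[C - C^J] \leq m - m_* + 2k\sqrt m .
\]
\end{lemm}

\begin{proof}
We may assume that $w := k/\sqrt m < 1$, since otherwise the right side exceeds $m$. Let $\mu_J$ be the uniform distribution on $J$, and set $\mu' := (1-w)\mu + w\mu_J$. Realize the seed process for $\mu'$ as the union of independent Poisson processes $\eta_1$ and $\eta_2$, with spatial intensities $(1-w)\mu$ and $w\mu_J$ respectively.

Let $T$ be the first time at which every point of $J$ has received a seed of $\eta_2$. Then $\E T \leq k^2/w = k\sqrt m$. Take the seeds of $\eta_1$ arriving after time $T$, and apply the time change $s \mapsto (1-w)(s-T)$. The result is a copy of $\eta$.

With $\tau^J$ computed from this copy, each $x \in S$ is covered in the $\mu'$-process by time $T + \tau^J(x)/(1-w)$. Therefore
\[
m_* \leq m(\mu') \leq k\sqrt m + (1-w)^{-1}\,\E C^J .
\]
Rearranging gives $\E C^J \geq m_* - wm - k\sqrt m = m_* - 2k\sqrt m$.
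\end{proof}

\section{Proof of Theorems \ref{t:conc} and \ref{t:sharp}}

Fix $\mu$, and let $m$ and $\delta$ be as in Theorem \ref{t:conc}. If $\delta > 10^{-12}$, then \eqref{e:conc} follows from Lemma \ref{l:basic}(i). We therefore assume that
\begin{align}
k := \lfloor \tfrac1{12}\log_{10}(1/\delta) \rfloor \geq 1 .
\label{e:kdef}
\end{align}
Note that $\delta m \geq \sqrt m \geq 1$ and that $k \leq m$.

To apply Lemma \ref{l:general} we discretize the model. Partition $S$ into non-empty Borel sets $S_1,\ldots,S_q$ of diameter at most $1$, and choose $x_a \in S_a$ for each $a$. For integers $j \geq 0$, let $\xi_{a,j}$ be the indicator that $\eta$ has a seed in $S_a \times [j,j+1)$. These indicators are independent, with parameters
\[
p_a = 1-e^{-\mu(S_a)} \leq \mu(S_a) \wedge (1-e^{-1}).
\]

Let $\hC$ be the cover time, rounded up to an integer, for the set of seeds $\{(x_a,j) : \xi_{a,j}=1\}$. For $J \subset \{x_1,\ldots,x_q\}$, define $\hC^J$ similarly after adding the seeds $(y,0)$, $y \in J$. The discretization moves each seed by at most $1$ in space, and backwards by at most $1$ in time. Hence
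\[
|\hC - C| \leq 2, \qquad |\hC^J - C^J| \leq 2.
\]
By Lemma \ref{l:free}, whenever $|J| \leq k$ we have
\begin{align}
\sum_{u \geq 0} \Pr[\hC^J \leq u < \hC] = \E[\hC - \hC^J]
\leq 4 + 2k\delta m \leq 6k\delta m =: b .
\label{e:b}
\end{align}

Set $\eps := 10^{-5k}$ and $G(t) := \Pr[\hC \leq t]$. Call an integer $t \geq 0$ {\em good} if $\Pr[\hC^J \leq t < \hC] \leq \eps$ for all $J \subset \{x_1,\ldots,x_q\}$ with $|J| \leq k$. Otherwise call $t$ {\em bad}.

\begin{lemm}
\label{l:bad}
There are at most $m/k$ bad integers.
\end{lemm}

\begin{proof}
Set $h := \lceil 2b/\eps \rceil$, so that $h \leq 3b/\eps$. Let $t$ be bad, and choose $J$ for which the defining inequality fails. For $t \leq u < t+h$ we have
\[
\Pr[\hC^J \leq u < \hC] \geq \eps - \Pr[t < \hC \leq t+h].
\]
Summing over these $u$ and using \eqref{e:b}, we obtain
\[
\Pr[t<\hC \leq t+h] \geq \eps - b/h \geq \eps/2.
\]
On the other hand, $\sum_{t \geq 0}\Pr[t<\hC \leq t+h] \leq h$. Since $\delta \leq 10^{-12k}$ by \eqref{e:kdef}, the number of bad $t$ is therefore at most
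\[
2h/\eps \leq 36k\,10^{10k}\,\delta m \leq 36k\,10^{-2k}m \leq m/k . \qedhere
\]
\end{proof}

\begin{lemm}
\label{l:good}
If $t$ is good, then
\[
G(t)(1-G(t)) \leq \frac{4(t+1)}{k}\,\Pr[\hC = t+1].
\]
\end{lemm}

\begin{proof}
The indicator $f := \1\{\hC \leq t\}$ is an increasing function of the variables $\xi_{a,j}$ with $0 \leq j \leq t$. We discard those with $p_a=0$.

A seed at time $0$ is at least as useful as a later seed at the same location. Hence for any set $A$ of pairs $(a,j)$,
\[
\E[f^A - f] \leq \Pr[\hC^J \leq t < \hC], \qquad \mbox{where } J := \{x_a : (a,j) \in A\}.
\]
Since $t$ is good, Lemma \ref{l:general} applies, and it gives
\begin{align}
G(t)(1-G(t)) \leq \frac{2(t+1)}{k}\sum_{a=1}^q \mu(S_a)\,
\Pr[\hC^{\{x_a\}} \leq t < \hC].
\label{e:fromgen}
\end{align}

Let $\hC_1$ and $\hC_1^J$ be defined from the shifted array $(\xi_{a,j+1})_{j \geq 0}$. This array has the same law as the original one, and it is independent of the seeds in the time interval $[0,1)$. We always have $\hC \leq 1+\hC_1$.

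With probability $(1-e^{-1})\mu(S_a)$, the first seed arrives before time $1$ and lies in $S_a$. In that case $\hC \leq 1+\hC_1^{\{x_a\}}$. Therefore
\[
G(t+1) \geq G(t) + (1-e^{-1})\sum_{a=1}^q \mu(S_a)\,\Pr[\hC^{\{x_a\}} \leq t < \hC].
\]
Thus the sum in \eqref{e:fromgen} is at most $2\,\Pr[\hC=t+1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}]
Let $M$ be the least integer with $G(M) \geq 1/2$. Set $Z := \hC - M$ and $z := \|Z\|_2$. For integers $t \geq 0$, put
\[
w_t := |2(t-M)+1|, \qquad q_t := G(t) \wedge (1-G(t)).
\]
Then $q_t = \Pr[Z>t-M]$ for $t \geq M$, while $q_t = \Pr[-Z \geq M-t]$ for $t<M$. Hence
\[
z^2 = \sum_{t \geq 0} w_t q_t .
\]

By Markov's inequality, $w_tq_t \leq 2\,\E|Z| \leq 2z$ for every $t$. If $t$ is good, then $q_t \leq 2G(t)(1-G(t))$ and Lemma \ref{l:good} give
\[
w_tq_t \leq \frac{8(t+1)}{k}\,\big(2|t+1-M|+1\big)\,\Pr[\hC=t+1].
\]
Using Lemma \ref{l:bad} to count the bad $t$, we deduce that
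\[
z^2 \leq \frac8k\,\E\big[\hC(2|Z|+1)\big] + \frac{2mz}{k}.
\]

Now $\E\hC \leq 3m$, and $\|\hC\|_2 \leq 7m$ by Lemma \ref{l:basic}(i). Writing $v := m/k \geq 1$ and applying the Cauchy--Schwarz inequality, we obtain
\[
z^2 \leq 114vz + 24v.
\]
Hence $z \leq 115v$, and
\[
(\Var\, C)^{1/2} \leq z+2 \leq 117m/k.
\]
By \eqref{e:kdef}, this proves \eqref{e:conc}.

If $\mu$ is minimizing then $1/\delta = \sqrt{m_*}$, and $\ln(2+\sqrt{m_*}) \geq \frac12\ln(2+m_*)$. If $S$ is also connected, then Lemma \ref{l:basic}(ii) gives $2+\Delta \leq (2+m_*)^5$, and \eqref{e:concD} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Set $R := \Delta/4$, $n := \lfloor R/(2\ln R)\rfloor$ and $L := \lceil R^3 \rceil$. Join a root to vertices $c_1,\ldots,c_n$ by edges of length $R$. Attach to each $c_i$ a further $L$ pendant edges of length $R$. Let $S$ be the resulting metric tree, which has diameter $\Delta$ for large $R$. The balls $B(c_i,R)$ cover $S$, so Lemma \ref{l:basic}(iii) gives
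\begin{align}
m_* \leq R + \E W_n \leq 2R .
\label{e:treeup}
\end{align}

Let $\mu$ be minimizing, and set $W := \max_i \tau(c_i)$. The open balls of radius $R$ about the $c_i$ are disjoint. Denote their $\mu$-measures by $\mu_i$, so that $\sum_i\mu_i \leq 1$. For $t<R$ the events $\{\tau(c_i) \leq t\}$ are independent. By the arithmetic-geometric mean inequality and concavity,
\[
\Pr[W \leq t] \leq \prod_{i=1}^n (1-e^{-t\mu_i}) \leq (1-e^{-t/n})^n = \Pr[W_n \leq t].
\]
After enlarging the probability space, we can therefore find $V \leq W \wedge R$ with the law of $W_n \wedge R$.

With probability at least $1-2R/L$, fewer than $L$ seeds arrive by time $2R$. In that case each $c_i$ has a pendant edge containing none of these seeds, except possibly at $c_i$ itself. The tip $x$ of that edge satisfies $\tau(x) \geq R + (\tau(c_i) \wedge R)$, so $C \geq R+V$. Hence
\[
\E(R+V-C)_+ \leq 2R \cdot 2R/L \leq 4/R.
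\]
Also, by \eqref{e:treeup},
\[
\E[C-R-V] \leq \E(W_n-R)_+ \leq n^2e^{-R/n} \leq 1 .
\]
Thus $\E|C-R-V| \leq 2$ for large $R$.

Since $R \geq 2n\ln n$, the variable $(V - n\ln n)/n$ converges in distribution to a Gumbel variable as $R \to \infty$. Hence there is a constant $c'>0$ such that $\inf_{a \in \R} \E|V-a| \geq c'n$ for large $R$. It follows that
\[
(\Var\, C)^{1/2} \geq \E|C-m_*| \geq c'n-2.
\]
Dividing by $m_* \leq 2R$ completes the proof.
\end{proof}

\section{Balanced measures: proof of Theorem \ref{t:entropy}}

The ratio $\Lambda_\mu(x,t)/t$ is nondecreasing in $t$, while $(\ln t)/t$ decreases on $[3,\infty)$. Hence a $t$-balanced measure is $s$-balanced for every $s \geq t$.

\begin{lemm}
\label{l:upper}
Suppose $\mu$ is $t$-balanced. Then $N(2t) \leq t/\ln t$. Moreover, if $r>0$ and $Q \geq 1$ satisfy $N(r) \leq Qt$, then
\begin{align}
m(\mu) \leq r + t + \frac{t(1+\ln Q)}{\ln t}.
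\label{e:upper}
\end{align}
\end{lemm}

\begin{proof}
Every ball of radius $t$ has $\mu$-measure at least $(\ln t)/t$. Take a maximal set of points with mutual distances exceeding $2t$. The balls of radius $t$ about these points are disjoint, and the balls of radius $2t$ about them cover $S$. This proves the first assertion.

Let $z_1,\ldots,z_n$, with $n \leq Qt$, be the centres of balls of radius $r$ covering $S$. Then $C \leq r + \max_i\tau(z_i)$. For $v \geq t$ we have $\Pr[\tau(z_i)>v] \leq e^{-(v/t)\ln t}$. Set $v_0 := t\ln(Qt)/\ln t$. By the union bound,
\[
\E\max_i\tau(z_i) \leq v_0 + Qt\int_{v_0}^\infty e^{-(v/t)\ln t}\,dv = v_0 + \frac{t}{\ln t},
\]
which gives \eqref{e:upper}.
\end{proof}

\begin{lemm}
\label{l:lower}
There exists $u = (1+o(1))m_*$ with $N(u) \leq u$. Also $t_* \leq (1+o(1))m_*$.
\end{lemm}

\begin{proof}
Let $\mu$ be minimizing, write $m := m_*$, and assume $m$ is large. Set
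\[
\gamma := 1/\ln m, \qquad t := (1+\gamma)m, \qquad u := (1+2\gamma)m.
\]
By Markov's inequality,
\begin{align}
\Pr[C \leq t] \geq \gamma/2 .
\label{e:markov}
\end{align}
By Chebyshev's inequality, the probability that more than $u$ seeds arrive by time $t$ is at most $2/(\gamma^2m)$, which is less than $\gamma/2$. Hence $N(u) \leq u$.

Set $\ell := \lambda(u)$. By the minimax theorem for continuous kernels on compact spaces \cite{Glicksberg}, there is a probability measure $\pi$ on $S$ with
\[
\int (u-\rho(x,y))_+\,\pi(dx) \leq \ell \qquad \mbox{for all } y \in S.
\]
This has two consequences. First, $\pi(B(y,t)) \leq \ell/(\gamma m)$ for all $y$. Second, $\int\Lambda_\mu(x,t)\,\pi(dx) \leq \ell$, so the set
\[
S' := \{x : \Lambda_\mu(x,t) \leq \ell+1\}
\]
satisfies $\pi(S') \geq 1/(\ell+1)$.

We apply the second moment method to
\[
Y := \int_{S'} e^{\Lambda_\mu(x,t)}\,\1\{\tau(x)>t\}\,\pi(dx),
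\]
which has mean $\pi(S')$. Let $\kappa(x,x')$ be the expected number of seeds that reach both $x$ and $x'$ by time $t$. Then $\kappa \leq \ell+1$ on $S' \times S'$, so
\begin{align*}
\Var\, Y &= \int_{S'}\int_{S'} (e^{\kappa(x,x')}-1)\,\pi(dx)\pi(dx')
\leq e^{\ell+1}\int\!\!\int \kappa(x,x')\,\pi(dx)\pi(dx') \\
&= e^{\ell+1}\int_0^t\!\!\int \pi(B(y,t-s))^2\,\mu(dy)\,ds
\leq \frac{2\ell^2e^{\ell+1}}{\gamma^2m}.
\end{align*}
If $C \leq t$ then $Y=0$. Hence \eqref{e:markov} and Chebyshev's inequality yield
\[
(\ell+1)^4e^{\ell+1} \geq \gamma^3m/4.
\]
Therefore $\ell \geq \ln m - 8\ln\ln m$ for large $m$.

Finally set $u' := (1+10\gamma\ln\ln m)\,u$. For large $m$,
\[
\lambda(u') \geq (u'/u)\,\ell \geq \ln m + \ln\ln m \geq \ln u'.
\]
Thus $t_* \leq u' = (1+o(1))m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
(i) Take $r=2t_*$ in the definition of $H(S)$. By Lemmas \ref{l:basic}(iii) and \ref{l:upper},
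\[
m_* \leq H(S) \leq 3t_* + t_*/\ln t_* .
\]
In particular $t_* \geq m_*/4$, so the last expression is $(3+o(1))t_*$. The remaining inequality is in Lemma \ref{l:lower}.

(ii) Take $u$ as in Lemma \ref{l:lower} and set $s := \max(t,u)$. Then $\mu$ is $s$-balanced and $N(s) \leq s$. By \eqref{e:upper} with $r=s$ and $Q=1$, we have $m(\mu) \leq 2s + s/\ln s$.

(iii) By Lemma \ref{l:upper}, $N(2^{1-j}t_*) \leq D^jt_*$ for all $j \in \N$. Choose $j \to \infty$ so slowly that $j\ln D = o(\ln t_*)$. Then \eqref{e:upper} gives $m(\mu) \leq (1+o(1))t_*$ for every $t_*$-balanced $\mu$. Together with (i), this proves the result.
\end{proof}

\section{The case of a compact group: proof of Theorem \ref{t:haar}}

\begin{proof}[Proof of Theorem \ref{t:haar}(i)]
By invariance, $\Lambda_{\mu_H}(x,t)$ does not depend on $x$. By Fubini's theorem, its value equals $\int\Lambda_\mu(x,t)\,\mu_H(dx)$ for every $\mu$. Hence $\mu_H$ attains the maximum defining $\lambda(t)$, so it is $t_*$-balanced. Now apply Theorem \ref{t:entropy}.
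\end{proof}

\begin{proof}[Proof of Theorem \ref{t:haar}(ii)]
Let $R \geq 2$ be an integer. Set $n := R^2$, $d := n^4$ and $S := (\R/2\pi\Z)^d$. For $x \in S$, let $|x|$ be the sum of the circular distances of its coordinates from $0$. Define
\[
g(x) := \sum_{j=1}^d \cos x_j, \qquad
\varphi(x) := R\min\big\{|x|,\ 1+(-g(x))_+,\ 2\big\}.
\]
The function $\varphi$ is even and $R$-Lipschitz with respect to $|\cdot|$, and $\varphi(x) = R|x|$ when $|x| \leq 1$.

We claim that $\varphi(x+y) \leq \varphi(x)+\varphi(y)$. If $\varphi(x)=R|x|$ or $\varphi(y)=R|y|$, this follows from the Lipschitz property. Otherwise both terms on the right are at least $R$, while $\varphi \leq 2R$. Thus $\rho(x,y) := \varphi(x-y)$ is an invariant metric inducing the usual topology.

If $g(x) \geq 0$ then $\varphi(x) \leq R$. If $g(x) \leq -1$ then $|x| \geq g(0)-g(x) \geq 2$, so $\varphi(x) = 2R$. In particular $\Delta = 2R$. Translation by $\omega := (\pi,\ldots,\pi)$ changes the sign of $g$, so $B(0,R)$ and $B(\omega,R)$ cover $S$. By Lemma \ref{l:basic}(iii),
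\[
m_* \leq R+3.
\]

Now let $y_1,\ldots,y_n$ be the locations of the first $n$ seeds under $\mu_H$. Divide the coordinates into $n$ blocks of size $n^3$. Let $x$ be the point that agrees with $y_i+\omega$ on the $i$th block, for each $i$. Then $g(x-y_i)+n^3$ is a sum of at most $d$ independent centred variables, each bounded by $1$. By Chebyshev's inequality and the union bound,
\[
\Pr\big[\rho(x,y_i) < 2R \mbox{ for some } i \leq n\big] \leq \frac{nd}{(n^3-1)^2},
\]
which tends to zero as $R \to \infty$.

The probability that more than $n$ seeds arrive by time $2R$ is at most $2/R$. Hence $\Pr[C \geq 2R] \to 1$, so $m(\mu_H) \geq (2-o(1))R$. Since also $m_* \to \infty$ by Lemma \ref{l:basic}(ii), part (i) shows that $m(\mu_H)/m_* \to 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:haar}(iii)]
Let the circle have circumference $L$. If no other seed arrives within time $L/2$ after $T_1$, then $C = T_1+L/2$. Suppose exactly one does, after a delay $s$ and at distance $a$ from the first seed. Then
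\[
C = T_1+L/2-(a-s)_+/2.
\]
Two or more such seeds arrive with probability $O(L^2)$, and they save a time of at most $L/2$. Integrating over $s$, we find that as $L \downarrow 0$,
\[
m(\mu) = 1+\frac L2 - \frac14\int\!\!\int\rho(x,y)^2\,\mu(dx)\mu(dy) + O(L^3).
\]
The double integral equals $L^2/12$ for $\mu_H$. It equals $L^2/8$ for the uniform distribution on two antipodal points, which is therefore strictly better for small $L$.
\end{proof}

\section{Computation: proof of Theorem \ref{t:algo}}

The factor $2$ also arises for the deterministic $k$-centre problem \cite{HS,HN}, and we borrow from \cite{HN} the use of metrics with two non-zero values. Here the time spent waiting for seeds introduces an extra logarithm. We therefore need the following result of Dinur and Steurer \cite{DS}: for every $\alpha>0$, it is NP-hard to approximate Set Cover to within a factor $(1-\alpha)\ln n$, where $n$ is the size of the instance.

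\begin{proof}[Proof of Theorem \ref{t:algo}(i)]
For integer $t$, linear programming gives $\lambda(t)$ and a maximizing $\mu$ in polynomial time. Let $\ell(t)$ be a rule for choosing an integer in $[\ln t,\ln t+2]$, computable in polynomial time.

The inequality $\lambda(t) \geq \ell(t)$ holds at $t = \lceil 2\Delta\rceil+12$. By binary search we can find an integer $t \geq 3$ at which it holds, such that either $t=3$ or it fails at $t-1$. Output a maximizing $\mu$ for this $t$, which is $t$-balanced.

Suppose $t-1 = (1+\theta)t_*$ with $\theta>0$. Then
\[
(1+\theta)\ln t_* \leq \lambda(t-1) < \ell(t-1) \leq \ln t_* + \theta + 2,
\]
so $\theta = o(1)$. Hence $t \leq (1+o(1))t_*$ in all cases, and Theorem \ref{t:entropy} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:algo}(ii)]
Suppose such an algorithm exists, with factor $2-4\eps$ for some rational $\eps \in (0,1/4)$. Consider a Set Cover instance with ground set $U$, family $\mathcal F$ and optimum $k$. We may assume that $|U|$ exceeds $9M$ and any other given constant, since bounded $|U|$ can be handled exactly. We may also assume that $k$ is known, by trying every value up to $|U|$.

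Let $R := \lceil kh_k/\eps\rceil + 4M$, and let $S$ be the disjoint union of $U$ and $\mathcal F$. Put distance $R$ between any two members of $\mathcal F$, and between each member of $\mathcal F$ and its elements. Put distance $2R$ between all other pairs of distinct points. This defines a metric.

By Lemma \ref{l:basic}(ii) we have $m_* \geq M$, and by Lemma \ref{l:basic}(iii) we have $m_* \leq R+kh_k \leq (1+\eps)R$. The algorithm therefore returns $\mu$ with $m(\mu) \leq (2-2\eps)R$. By Markov's inequality, $\Pr[C<2R] \geq \eps$.

If $C<2R$, then for each element of $U$, some seed arriving before time $2R$ is located at that element or at a set containing it. The probability that more than $4R/\eps$ seeds arrive by time $2R$ is at most $\eps/2$.

Sample $\lceil 4R/\eps\rceil$ independent points from $\mu$, and replace each sampled element of $U$ by a set containing it. With probability at least $\eps/2$ this produces a cover. Its size is at most $K'k(1+\ln k)$, where $K'$ depends only on $\eps$ and $M$. The success probability can be amplified by repetition.

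The greedy algorithm leaves at most $k$ elements uncovered after $\lceil k\ln(|U|/k)\rceil$ steps, so it finds a cover of size at most $k(2+\ln(|U|/k))$. The smaller of the two covers has approximation ratio at most
\[
\min\big\{K'(1+\ln k),\ 2+\ln|U|-\ln k\big\} \leq \frac{K'}{K'+1}\,(3+\ln|U|).
\]
For large $|U|$, this is at most $(1-\alpha)\ln|U|$ with $\alpha := 1/(2K'+2)$. By \cite{DS}, it follows that $\mathrm{NP} \subset \mathrm{BPP}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} Aldous, D.~J. (2022). Covering a compact space by fixed-radius or growing random balls. {\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 19}, 755--767. Section numbers refer to arXiv:2101.12671.

\bibitem{Chiu} Chiu, S.~N. (1995). Limit theorems for the time of completion of Johnson--Mehl tessellations. {\em Adv. Appl. Probab.} {\bf 27}, 889--910.

\bibitem{DS} Dinur, I. and Steurer, D. (2014). Analytical approach to parallel repetition. {\em Proc. 46th ACM Symposium on Theory of Computing}, 624--633.

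\bibitem{Friedgut} Friedgut, E. (1999). Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix by J.~Bourgain. {\em J. Amer. Math. Soc.} {\bf 12}, 1017--1054.

\bibitem{Glicksberg} Glicksberg, I.~L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. {\em Proc. Amer. Math. Soc.} {\bf 3}, 170--174.

\bibitem{Hall} Hall, P. (1988). {\em Introduction to the Theory of Coverage Processes}. Wiley, New York.

\bibitem{HS} Hochbaum, D.~S. and Shmoys, D.~B. (1985). A best possible heuristic for the $k$-center problem. {\em Math. Oper. Res.} {\bf 10}, 180--184.

\bibitem{HN} Hsu, W.-L. and Nemhauser, G.~L. (1979). Easy and hard bottleneck location problems. {\em Discrete Appl. Math.} {\bf 1}, 209--215.

\bibitem{Janson} Janson, S. (1986). Random coverings in several dimensions. {\em Acta Math.} {\bf 156}, 83--118.

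\bibitem{KKL} Kahn, J., Kalai, G. and Linial, N. (1988). The influence of variables on Boolean functions. {\em Proc. 29th IEEE Symposium on Foundations of Computer Science}, 68--80.

\bibitem{KLLM} Keevash, P., Lifshitz, N., Long, E. and Minzer, D. (2024). Hypercontractivity for global functions and sharp thresholds. {\em J. Amer. Math. Soc.} {\bf 37}, 245--279.

\bibitem{OD} O'Donnell, R. (2014). {\em Analysis of Boolean Functions}. Cambridge University Press.

\bibitem{PH} Penrose, M.~D. and Higgs, F. (2024). Random coverage from within with variable radii, and Johnson--Mehl cover times. arXiv:2405.17687.

\end{thebibliography}

\end{document}
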